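\documentclass{article}
\usepackage{amsmath,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{definition}{Definition}
\newenvironment{proof}[1][Proof]{\noindent\textit{#1.} }{\hfill$\Box$\medskip}
\def\C{\mathbb C}
\def\PP{\mathbb{CP}^1}
\def\D{\mathcal D}
\def\const{\mathrm{const}}

\title{Classification of discriminantly separable polynomials and rigidity of the Kowalevski equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Dragovi\'c identified the Kowalevski fundamental equation with the
equation of a pencil of conics, proved that its discriminants
separate the variables, and defined discriminantly separable
polynomials in general. The classifications known so far concern
three variables and degree two. We classify the irreducible weakly
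discriminantly separable polynomials {\bf of arbitrary degree in any
number $n\ge3$ of variables}. Apart from the multiaffine
polynomials, for which the condition is empty, they form four
explicit families. A converse of Dragovi\'c's theorem follows: an
irreducible discriminantly separable polynomial which is nonlinear
in each of its $n\ge3$ variables has exactly three variables, is
quadratic in each, and is a pencil equation up to fractional-linear
transformations. We also show that an irreducible $m$-valued
multiplication on $\PP$, $m\ge2$, with a unit and with separable
discriminants is automatically two-valued and associative.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Our aim is to determine how exceptional the algebraic relation
behind the Kowalevski top \cite{Kow} is. This relation, the
fundamental equation
$$
Q(w,x_1,x_2)=0,
$$
is quadratic in each variable. Dragovi\'c \cite{Drag} recognized it
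as the equation of a pencil of conics in the Darboux coordinates. He
proved that each discriminant of a pencil equation is a product of
polynomials in one variable, and he derived the Kowalevski
integration from this property. He also showed that the pencil
equation defines a two-valued group, whose associativity is the
Poncelet theorem for triangles. The classes of discriminantly
separable and weakly discriminantly separable polynomials were
defined in \cite{Drag} with no restriction on the degree or on the
number of variables.

The classification results known to us all assume three variables
and degree two. The first ones are in \cite{Drag}. The closest to
the present work is that of Dragovi\'c and Kuki\'c \cite{DK}, who
listed the strongly discriminantly separable polynomials of this
size by solving a system of $75$ quadratic equations. The symmetric
ones which define two-valued groups were described by Buchstaber,
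Gaiur and Rubtsov \cite{BGR}. Polynomials of higher degree with
factorized discriminants arise from Cayley's conditions (see
\cite{DR}). Multivalued laws of higher degree have recently been
studied by Buchstaber and Kornev (see \cite{BK}, \cite{Kor}), with
associativity as a hypothesis.

We remove both restrictions. Theorem \ref{th:class} lists all
irreducible weakly discriminantly separable polynomials in $n\ge3$
variables. They exist in every degree and for every $n$. Theorem
\ref{th:rigid} extracts the discriminantly separable ones, and the
answer is that {\it among the irreducible polynomials nonlinear in
each variable, only the pencil equation is discriminantly
separable}. Theorem \ref{th:group} shows that separability and a
unit already imply associativity. For a reducible polynomial with
nonzero discriminants our list describes each irreducible factor in
three or more variables. We do not determine which products of such
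factors occur.

The proofs rest on three observations. The first is that, when all
variables but two are fixed, the equation defines a curve with two
projections whose branch points cannot move. The curve can therefore
vary only through automorphisms of its normalization. In three
variables this always produces a one-dimensional algebraic group.
The argument extends the classical parametrization of a biquadratic
curve by a shift on an elliptic curve, which is used in \cite{Drag}.
An implication in the opposite direction, from a local additive
structure to the position of the tangency loci, is known in web
geometry and in connection with the Elekes--Szab\'o theorem (see
\cite{Mak} and references therein).

The second observation is that a discriminant detects
self-intersections as well as branching. Very few addition theorems
are free of unwanted self-intersections, and the only elliptic one
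is that of the Weierstrass function $\wp$.

The third is that in four or more variables a group need not exist,
but then two of the variables enter the equation only through their
sum or their product. This allows an induction on $n$.

Section \ref{sec:prel} contains the definitions and the four
families. The first observation is developed in Section
\ref{sec:slices}. The other two are the subject of Section
\ref{sec:class}, which ends with the classification. In Section
\ref{sec:rigid} we return to the Kowalevski equation and to
two-valued groups.

\section{The pencil equation and other discriminantly separable polynomials}\label{sec:prel}

\subsection{Definitions and special values}

We consider irreducible polynomials $F\in\C[x_1,\dots,x_n]$,
$n\ge3$, of degree $d_i\ge1$ in $x_i$. The discriminant with respect
to $x_i$ is denoted by $\D_{x_i}F$. It is nonzero, and as usual it
equals $1$ if $d_i=1$. If all $d_i=1$, then $F$ is {\it
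multiaffine}.

\begin{definition}[\cite{Drag}]
The polynomial $F$ is \emph{weakly discriminantly separable} if
$$
\D_{x_i}F=\prod_{j\ne i}f^i_j(x_j),\qquad i=1,\dots,n,
$$
for some polynomials $f^i_j$. It is \emph{discriminantly separable}
if $f_j^i=f_j$ can be chosen independent of $i$.
\end{definition}

We homogenize $F$ in each variable separately and denote by
$X\subset(\PP)^n$ the irreducible hypersurface $F=0$. Let $\Delta_i$
be the discriminant of $F$ as a binary form in $x_i$. It has degree
$2d_j(d_i-1)$ in $x_j$. Weak separability means that each set
$\Delta_i=0$ is a union of hypersurfaces $x_j=a$, $a\in\PP$. The
points $a$ which occur here, for at least one $i$, will be called
the {\it special values} of $x_j$.

Two polynomials are {\it equivalent} if their hypersurfaces differ
by a permutation of the variables and by fractional-linear
transformations, one for each variable. The forms $\Delta_i$ are
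covariant, so weak separability is preserved by equivalence.

\subsection{Four families}\label{sec:fam}

By a {\it block} we mean a product of distinct variables. The blocks
in one equation are assumed to be disjoint and to contain together
all the variables. They are nonempty unless stated otherwise. The
letter $M$ always denotes a fractional-linear transformation.

\medskip
\noindent{\bf Type I.} Here $n=3$ and $F$ is the polynomial
$$
W=\Big(x_1x_2+x_2x_3+x_3x_1+\frac{g_2}{4}\Big)^2
-(x_1+x_2+x_3)(4x_1x_2x_3-g_3),\qquad g_2,g_3\in\C.
$$

\noindent{\bf Type II.} Here $F=p_2(P_1,P_2,P_3)$, where
$$
p_2(a,b,c)=(a+b+c)^2-4(ab+bc+ca)
$$
and $P_1,P_2,P_3$ are blocks. The empty block $P_3=1$ is allowed.

\medskip
\noindent{\bf Type III.} The equation $F=0$ is
$$
P_0=R(P_1+\dots+P_r),\qquad r\ge1,
$$
where the $P_l$ are blocks and $R$ is a rational function of degree
$d\ge2$. If $P_0$ is a single variable, $R$ is arbitrary. Otherwise
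$R(g)=M(g)^d$.

\medskip
\noindent{\bf Type IV.} Here $F=\Phi(z,s)$ with $z=x_n$ and
$s=x_1^{b_1}\cdots x_{n-1}^{b_{n-1}}$, where the $b_i$ are positive
integers with greatest common divisor $1$, and
\begin{equation}\label{eq:Phi}
\Phi(z,s)=s^{-\mu}\Big((A(s)z+B(s))^m-s^h(C(s)z+D(s))^m\Big).
\end{equation}
In this formula $m\ge1$, $\gcd(h,m)=1$, and $A,B,C,D$ are Laurent
polynomials with $AD-BC=cs^\delta$, $c\ne0$. The integer $\mu$ is
chosen so that
$$
\Phi=\phi_0(z)+\dots+\phi_e(z)s^e,\qquad \phi_0\phi_e\ne0,
$$
and we require $e\ge1$.

\medskip

Type I is the pencil equation. Indeed, put $J(x)=4x^3-g_2x-g_3$ and
$x_3=s$, and regard $x_1,x_2$ as the Darboux coordinates of the
point $(z_1:z_2:z_3)=(1:\frac{x_1+x_2}{2}:x_1x_2)$. Then $W=0$ is the
conic
$$
\Big(z_3+2sz_2+\frac{g_2}{4}z_1\Big)^2-(2z_2+sz_1)(4sz_3-g_3z_1)=0 .
$$
The adjugate of its matrix is $-J(s)$ times the matrix of the
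tangential pencil
$$
\Big(-2w_1w_2+\frac{g_2}{2}w_2w_3-g_3w_3^2\Big)+s\,(w_2^2-4w_1w_3)=0 .
$$

We also need the classical analytic meaning of $W$. For a discrete
subgroup $\Lambda\subset\C$ of rank $0$, $1$ or $2$, the quotient
$\C/\Lambda$ is the additive group, the multiplicative group or an
elliptic curve. The {\it rational functions} on it are the rational
functions of $u$, the rational functions of an exponential, and the
elliptic functions, respectively. In all three cases the even ones
are the rational functions of
$$
\wp(u)=u^{-2}+\sum_{\omega\in\Lambda\setminus0}\big((u-\omega)^{-2}-\omega^{-2}\big).
$$
This function has degree two and satisfies $\wp'^2=J(\wp)$ for
suitable $g_2,g_3$. Its addition theorem reads
\begin{equation}\label{eq:add}
W(\wp(u_1),\wp(u_2),\wp(u_3))=0\quad\text{for}\quad u_1+u_2+u_3=0 .
\end{equation}

\begin{proposition}\label{prop:families}
The polynomials of types I--IV are irreducible and weakly
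discriminantly separable.
\end{proposition}

\begin{proof}
For type I a direct calculation gives
$\D_{x_3}W=J(x_1)J(x_2)$, and $W$ is symmetric. This discriminant is
not a square and is coprime to the leading coefficient
$(x_1-x_2)^2$, so $W$ is irreducible.

For type II and a variable $x$ of $P_1$ we have
\begin{equation}\label{eq:DII}
\D_xF=16\,(P_1/x)^2P_2P_3,
\end{equation}
and similarly for the other blocks. This is not a square and no
variable divides $F$, so $F$ is irreducible.

For type III write $R=p/q$ in lowest terms and $g=P_1+\dots+P_r$.
Then $F=P_0q(g)-p(g)$ is linear, with coprime coefficients, in each
variable of $P_0$. For a variable $x$ of $P_l$, $l\ge1$,
\begin{equation}\label{eq:DIII}
\D_xF=(P_l/x)^{d(d-1)}f(P_0),\qquad f(w)=\D_g\big(wq(g)-p(g)\big).
\end{equation}
The zeros of $f$, as a form of degree $2d-2$, are the critical
values of $R$. If $R(g)=M(g)^d$, then $f=\const\cdot w^{d-1}$.

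For type IV define a rational function $z=R(t)$ by
$(Az+B)/(Cz+D)=t^h$, $s=t^m$. For every $s\in\C^*$ the form
$\Phi(\cdot,s)$ has the $m$ distinct roots $R(t)$, $t^m=s$. Hence
the curve $\Phi=0$ is irreducible and is birationally parametrized
by
\begin{equation}\label{eq:par}
z=R(t),\qquad s=t^m .
\end{equation}
Consequently $\deg R=e$, and the forms $\phi_0$ and $\phi_e$ have
the $m$-fold roots $R(0)$ and $R(\infty)$. The monomial $s$ is one of
a system of monomial coordinates on $(\C^*)^{n-1}$, and no $x_i$,
$i<n$, divides $F$. So $F$ is irreducible. We have $d_n=m$ and
$d_i=eb_i$ for $i<n$. The standard formulae for discriminants under
a linear substitution and under $x\mapsto x^b$ give
\begin{equation}\label{eq:DIV}
\aligned
\D_zF&=\const\cdot s^{\kappa},\qquad \kappa=(m-1)(h+m\delta-2\mu),\\
\D_{x_i}F&=\const\cdot(\D_s\Phi)^{b_i}(\phi_0\phi_e)^{b_i-1}
\prod_{j\ne i,n}x_j^{d_j(d_i-1)},\qquad i<n .
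\endaligned
\end{equation}
All these expressions separate the variables.
\end{proof}

\begin{example}\label{ex:new}
The polynomial $(x_n+x_1\cdots x_{n-1})^m-x_1\cdots x_{n-1}$,
$m\ge2$, is of type IV and has degree $m$ in every variable. The
relation $\sqrt{x_1x_2}+\sqrt{x_3x_4}=1$ gives a polynomial of type
II, quadratic in each of four variables.
\end{example}

\section{Geometric origin of the addition theorem}\label{sec:slices}

From here until the statement of Theorem \ref{th:class}, the
polynomial $F$ is irreducible, weakly discriminantly separable and
not multiaffine. We write $F_i=\partial F/\partial x_i$.

\subsection{Slices and their monodromy}

Choose finite sets $S_j\subset\PP$ containing $\infty$ and the
special values of $x_j$, and put $U_j=\PP\setminus S_j$. The sets
$S_j$ may be enlarged when convenient. Consider the property
\begin{itemize}
\item[$(*_i)$] if $x_j\in U_j$ for all $j\ne i$, then $F$ has
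exactly $d_i$ distinct roots $x_i\in\PP$.
\end{itemize}
It holds whenever $d_i\ge2$. It implies that the part of $X$ over
$\prod_{j\ne i}U_j$ is an unramified covering, which is connected
since $X$ is irreducible.

Fix $i\ne j$ and let $y\in V=\prod_{l\ne i,j}U_l$ stand for the
remaining variables. The equation $F=0$ defines the {\it
$(i,j)$-slice} $\Gamma_y\subset\PP\times\PP$. By a {\it line} in a
slice we mean a component $x_i=\const$ or $x_j=\const$. The
coefficients of $F$ with respect to any one variable are coprime, so
their common zeros have codimension at least two. Hence a generic
slice contains no line.

We write $i\sim j$ if a generic $(i,j)$-slice is a union of graphs
of fractional-linear transformations. We also put $i\sim i$.

\begin{lemma}\label{lemma:mon}
\begin{itemize}
\item[(a)] Assume $(*_j)$. There is a number $r$ such that, for
every $y\in V$, the function $x_i$ is nonconstant on exactly $r$
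components of $\Gamma_y$, and it has degree $d_j/r$ on each of them.
\item[(b)] The property $(*_i)$ holds for every $i$.
\item[(c)] If $\Gamma_y$ contains a line for some $y\in V$, then
$i\sim j$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The group $\pi_1(U_i\times V)$ acts transitively on the $d_j$
roots $x_j$. The components in question correspond to the orbits of
its normal subgroup $\pi_1(U_i)$. These orbits have equal size, and
their number does not depend on the base point.

(b) Let $d_i=1$ and choose $j$ with $d_j\ge2$. A generic slice is of
degree one in $x_i$ and contains no line, so it is irreducible. Thus
$r=1$. By (a), no $\Gamma_y$ with $y\in V$ contains a line
$x_j=\const$, because $x_i$ has degree $1<d_j$ on such a line. So
$F$ does not vanish identically in $x_i$ for $y\in V$, and $(*_i)$
follows.

(c) Let $r'$ be the number given by (a) with $i$ and $j$ exchanged.
On a generic slice both $r$ and $r'$ count all the components, so
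$r=r'$. Therefore every $\Gamma_y$ contains as many lines
$x_i=\const$ as lines $x_j=\const$. If it contains a line, it
contains lines of both kinds, and $d_j/r=d_i/r'=1$. Then both
coordinates have degree one on each component of a generic slice.
\end{proof}

\begin{lemma}\label{lemma:equiv}
The relation $\sim$ is an equivalence relation with at least two
classes. If all variables except some of those in one class are
fixed generically, then $X$ becomes a union of multiaffine
hypersurfaces.
\end{lemma}

\begin{proof}
Let $L$ be a set of indices $l\ne i$ with $i\sim l$, and fix the
variables outside $L\cup\{i\}$ generically. The loops in the factors
$U_l$, $l\in L$, act trivially on the roots $x_i$, and they generate
$\pi_1(\prod_{l\in L}U_l)$. Thus every root $x_i$ is a single-valued
algebraic, hence rational, function of the $x_l$, $l\in L$. It is
fractional-linear in each $x_l$, so its numerator and denominator in
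lowest terms are multiaffine. This gives the decomposition into
multiaffine hypersurfaces. It follows that $l\sim l'$ for
$l,l'\in L$, which is transitivity. If there were only one class,
$F$ would be multiaffine.
\end{proof}

\subsection{The motion of a slice}

Open sets are understood in the complex topology.

\begin{lemma}\label{lemma:move}
Let $i\ne j$. Every nonempty open subset of $X$ contains a nonempty
open subset parametrized by
\begin{equation}\label{eq:move}
x_i=R(\tau),\qquad x_j=\tilde R(\varphi_y(\tau)).
\end{equation}
Here $y$ runs over a ball $B\subset V$, and $\tau$ runs over an open
subset of a curve $N$, which is $\PP$ or an elliptic curve. The
functions $R,\tilde R$ are rational on $N$. The automorphisms
$\varphi_y$ of $N$ depend holomorphically on $y$, and they are
translations if $N$ is elliptic.

Suppose that $N=\PP$, and for $k\ne i,j$ consider the vector field
$$
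\xi_k(y)=(d\varphi_y)^{-1}\,\frac{\partial\varphi_y}{\partial x_k}
$$
on $N$. It is nonzero for all $y\in B$. If $n=3$, or if
$k\not\sim i$ and $k\not\sim j$, then the zeros of $\xi_k(y)$ and
their images under $\varphi_y$ do not depend on $y$.
\end{lemma}

\begin{proof}
Take a generic point $p$ of the given set, lying on a slice
$\Gamma_{y_0}$, and a small ball $B$ around $y_0$. All $F_l(p)$ are
nonzero. So for $y\in B$ the slice $\Gamma_y$ has a single branch
near $p$. Let $N_y$ be the normalization of the component containing
this branch. Put $N=N_{y_0}$, and let $R,\tilde R$ be the functions
$x_i,x_j$ on $N$.

The ball is contractible. Hence the covering of $U_i\times B$ given
by $(*_j)$ is the product of $B$ and its restriction to
$U_i\times\{y_0\}$. After the punctures are filled in, this gives
isomorphisms $\alpha_y:N\to N_y$ which preserve $x_i$. In the same
way $(*_i)$ gives isomorphisms $\beta_y:N\to N_y$ which preserve
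$x_j$. Put $\varphi_y=\beta_y^{-1}\alpha_y$. Then (\ref{eq:move})
defines a point of $X$ for all $\tau\in N$ and $y\in B$. Moreover
$\varphi_{y_0}$ is the identity, and $\varphi_y(\tau)$ is
holomorphic near $(p,y_0)$.

Since $F_k(p)\ne0$, the map $\varphi_y$ depends on each $x_k$,
$k\ne i,j$. So $N$ has infinitely many automorphisms and its genus
is at most one. In genus one $\varphi_y$ is a translation, by
continuity. In genus zero it is determined by its values at three
points near $p$. In both cases it is holomorphic in $y$.

Let $N=\PP$. Replace $B$ by a smaller ball on which every $\xi_k(y)$
is nonzero and has a constant number of distinct zeros. Let
$\tau(y)$ be such a zero, holomorphic in $y$, and put
$\sigma(y)=\varphi_y(\tau(y))$. Differentiate the identity
$F(R(\tau),\tilde R(\varphi_y(\tau)),y)=0$ with respect to $x_k$, in
local charts, and set $\tau=\tau(y)$. We obtain $F_k=0$ at the point
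\begin{equation}\label{eq:point}
\big(R(\tau(y)),\ \tilde R(\sigma(y)),\ y\big)\in X .
\end{equation}
By $(*_k)$, for each $y\in B$ either $R(\tau(y))\in S_i$ or
$\tilde R(\sigma(y))\in S_j$. These sets are finite, so at least one
of the functions $\tau,\sigma$ is constant. Further,
$\xi_k(y)$ vanishes at $\tau(y)$, and therefore
$$
\frac{\partial\sigma}{\partial x_k}
=d\varphi_y\Big(\frac{\partial\tau}{\partial x_k}\Big).
$$
Thus neither $\tau$ nor $\sigma$ depends on $x_k$. For $n=3$ this
finishes the proof.

For any $n$, it follows that $X$ contains the whole line in the
direction of $x_k$ through the point (\ref{eq:point}). If $\sigma$
is not constant, choose $y$ with $\tilde R(\sigma(y))\in U_j$. This
line then lies in an $(i,k)$-slice to which Lemma \ref{lemma:mon}(c)
applies, so $i\sim k$. If $\tau$ is not constant, we get $j\sim k$
in the same way.
\end{proof}

\begin{theorem}\label{th:add}
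Suppose that $n=3$, or that no two distinct indices are equivalent.
Then there are a discrete subgroup $\Lambda\subset\C$ and
nonconstant rational functions $R_1,\dots,R_n$ on $\C/\Lambda$ such
that
\begin{equation}\label{eq:unif}
F(R_1(u_1),\dots,R_n(u_n))=0\quad\text{for}\quad u_1+\dots+u_n=0 .
\end{equation}
\end{theorem}

\begin{proof}
Apply Lemma \ref{lemma:move} to a pair $(i,j)$, and suppose that
$N=\PP$. Let $Z\ne\emptyset$ be the set of all zeros of all the
fields $\xi_k$. The restriction of $\varphi_y$ to $Z$ does not
depend on $y$. After a fixed automorphism is absorbed into
$\tilde R$, every $\varphi_y$ fixes $Z$ pointwise. Hence $Z$ has at
most two points. If $Z=\{0,\infty\}$, then
$\varphi_y(\tau)=\lambda(y)\tau$. If $Z=\{\infty\}$, then
$\varphi_y(\tau)=\lambda(y)\tau+c(y)$ and
\begin{equation}\label{eq:affine}
\xi_k=\frac1\lambda\Big(\frac{\partial\lambda}{\partial x_k}\tau+
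\frac{\partial c}{\partial x_k}\Big)\frac{\partial}{\partial\tau}.
\end{equation}
These fields have no finite zeros, so $\lambda$ is constant, and we
may take $\lambda=1$.

Thus in all cases, including the elliptic one, (\ref{eq:move}) takes
the form $x_i=R(u)$, $x_j=\tilde R(u+c(y))$, where $R$ and
$\tilde R$ are rational on one group $\C/\Lambda_{ij}$. We do this
successively for all pairs and invert the functions locally. On one
open subset of $X$ we get relations
$$
a_{ij}(x_i)+a_{ji}(x_j)+c_{ij}(y)=0,\qquad
\frac{F_i}{F_j}=\frac{a_{ij}'(x_i)}{a_{ji}'(x_j)},
$$
where the inverse functions of $a_{ij}$ and $a_{ji}$ are rational on
$\C/\Lambda_{ij}$.

The ratios $a_{1j}'/a_{1l}'$ are constant. For $n\ge4$ this follows
from the identity $(F_1/F_j)(F_j/F_l)(F_l/F_1)=1$, because
$x_1,x_j,x_l$ are independent on $X$. For $n=3$ we compute $F_1/F_2$
from the relations for $(1,2)$ and $(1,3)$ and get
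$$
\frac{a_{13}'(x_1)}{a_{12}'(x_1)}=\frac{c_{13}'(x_2)}{a_{21}'(x_2)},
$$
with $x_1,x_2$ independent.

After rescaling the relations we may therefore assume that all
$a_{1j}$ equal one function $u_1(x_1)$. Put $u_j=a_{j1}(x_j)$. Then
$\sum du_j$ is proportional to $dF$ along $X$, and after a shift
$\sum u_j=0$ on our open set. Let $R_j$ be the inverse function of
$u_j$. For each $j$, the functions $R_1$ and $R_j$ are rational on a
common group. So the period groups of all $R_j$ are commensurable,
and we take their intersection as $\Lambda$. Analytic continuation
gives (\ref{eq:unif}).
\end{proof}

For $n\ge4$ some hypothesis is necessary. Indeed, (\ref{eq:unif})
implies that $F_1/F_3$ is locally a function of $x_1,x_3$ only. For
the second polynomial of Example \ref{ex:new}, with $x_1,x_2,x_3$ as
coordinates on $X$, this ratio also depends on $x_2$.

\section{Classification}\label{sec:class}

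\subsection{Addition theorems with separable discriminants}

In this subsection we assume (\ref{eq:unif}). Put $G=\C/\Lambda$,
let $\Lambda_i$ be the full period group of $R_i$, and add the
critical values of $R_i$ to $S_i$. We call $R_i$ {\it folded} if the
curve
$$
Z_i=\{(u,u')\in G\times G:\ R_i(u)=R_i(u')\}
$$
has a component on which $u'-u$ is not constant. If $u'-u$ is
constant on a component, its value is a period. So a function $R_i$
which is not folded is injective on $\C/\Lambda_i$.

\begin{lemma}\label{lemma:fold}
Suppose that two of the functions $R_i$ are folded. Then $n=3$,
$\Lambda_1=\Lambda_2=\Lambda_3$, and
$$
R_i(u)=M_i\big(\wp(u-c_i/2)\big),\qquad c_1+c_2+c_3=0,
$$
where $\wp$ belongs to the common period group. In particular, $F$
is equivalent to a polynomial of type I.
\end{lemma}

\begin{proof}
We use the following consequence of $(*_3)$. For $j\ne3$ let
$R_j(u_j)\in U_j$, and let $\psi_j$ be a holomorphic germ at $u_j$
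with $R_j\circ\psi_j=R_j$. If the equality
\begin{equation}\label{eq:branch}
R_3\Big(-\sum_{j\ne3}\psi_j(v_j)\Big)=R_3\Big(-\sum_{j\ne3}v_j\Big)
\end{equation}
holds at $v=u$, then it holds identically near $u$. Indeed, both
sides are roots $x_3$ of $F$ at $x_j=R_j(v_j)$, and these roots are
simple.

Let $R_1,R_2$ be folded. Take any components $Y_1\subset Z_1$ and
$Y_2\subset Z_2$ on which $u'-u$ is not constant. On each of them
$u'-u$ takes all but finitely many values in $G$. So there are
points $(u_j,u_j')\in Y_j$, $j=1,2$, with
$$
R_j(u_j)\in U_j,\qquad u_1'+u_2'=u_1+u_2 .
$$
Near these points $Y_j$ is the graph of a germ $\psi_j$. For $j\ge4$
take $u_j$ generic and $\psi_j(v)=v$. Then (\ref{eq:branch}) holds
identically.

If $n\ge4$, we vary $v_4$ and see that
$\psi_1(v_1)-v_1+\psi_2(v_2)-v_2$ is a period of $R_3$. It is then
constant, which contradicts the choice of $Y_1$. So $n=3$.

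Differentiating (\ref{eq:branch}) with respect to $v_1$ and $v_2$,
we get $\psi_1'(v_1)=\psi_2'(v_2)$. Thus $Y_1$ and $Y_2$ have the
same constant slope $\lambda\ne1$. We may replace $Y_1$ by its image
under $(u,u')\mapsto(u',u)$ and keep $Y_2$. This gives
$\lambda^{-1}=\lambda$, so $\lambda=-1$ and $\psi_j(v)=c_j-v$. With
$c_3=-c_1-c_2$, the identity (\ref{eq:branch}) shows that
$R_j(c_j-v)=R_j(v)$ holds for $j=3$ as well. So all three functions
are folded, and the argument above applies to each pair of them.

Shift $u_j$ by $c_j/2$. The relation $\sum u_j=0$ is preserved and
all $R_j$ become even. Every component of $Z_j$ has slope $\pm1$, so
$R_j(u)=R_j(u')$ exactly when $u'\equiv\pm u$ modulo $\Lambda_j$.
Hence $R_j$ is a fractional-linear function of the $\wp$-function of
$\Lambda_j$.

Finally, let $\omega\in\Lambda_1$. Take $\psi_1(v)=v+\omega$,
$\psi_2(v)=v$ and a generic point with $u_1+u_2=-\omega/2$. There
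(\ref{eq:branch}) reads $R_3(-\omega/2)=R_3(\omega/2)$, which is
true. So it holds identically, and $\omega\in\Lambda_3$. By symmetry
the three period groups coincide. The last assertion follows from
(\ref{eq:add}).
\end{proof}

The remaining case leads to polynomials in two variables. The
argument with cross-ratios in the next proof is the usual reduction
of a condition on a discriminant to the unit equation.

\begin{lemma}\label{lemma:toric}
Let $\Phi(z,s)$ be an irreducible polynomial which depends on both
variables and has degree $m$ in $z$. If it has $m$ distinct roots
$z\in\PP$ for every $s\in\C^*$, then it has the form (\ref{eq:Phi}).
\end{lemma}

\begin{proof}
The curve $\Phi=0$ is a connected $m$-sheeted covering of $\C^*$. So
it has a parametrization (\ref{eq:par}) with a rational function
$R$. With $\zeta=\exp(2\pi i/m)$, the $m$ points $R(\zeta^at)$ are
distinct for each $t\in\C^*$. It is enough to find $h$ coprime to
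$m$ and a transformation $M_s$, whose matrix is polynomial in $s$
and invertible for all $s\in\C^*$, such that
$$
R(t)=M_{t^m}(t^h).
$$
The inverse matrix then provides $A,B,C,D$. Write $R=p/q$ with
coprime polynomials.

For $m=1$ take $h=0$. By B\'ezout's identity, $(p,q)$ is the image of
$(1,1)$ under a matrix from $SL_2(\C[s])$.

For $m=2$ take $h=1$ and write $p=p_1(s)t+p_0(s)$,
$q=q_1(s)t+q_0(s)$. The expression
$p(t)q(-t)-p(-t)q(t)=2t(p_1q_0-p_0q_1)$ has no zeros in $\C^*$, as
required.

Let $m\ge3$. If $\chi(t)$ is a cross-ratio of four of the points
$R(\zeta^at)$, then $\chi$ and $1-\chi$ have no zeros or poles in
$\C^*$. Both are monomials, so $\chi$ is constant. Hence there is a
unique fractional-linear transformation $T_t$ with
$T_t(R(\zeta^a))=R(\zeta^at)$ for all $a$. It is a regular function
of $t\in\C^*$, and $T_{\zeta t}=T_tT_\zeta$. The transformation
$T_\zeta$ permutes $m\ge3$ points cyclically, so it has order $m$
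and does not fix $R(1)$. Thus there are a fractional-linear
transformation $L$ and an integer $h$ coprime to $m$ with
$$
T_\zeta(L(w))=L(\zeta^hw),\qquad L(1)=R(1).
$$
The transformation $w\mapsto T_t(L(t^{-h}w))$ is unchanged under
$t\mapsto\zeta t$. So it is a regular function $M_s$ of $s=t^m$, and
it sends $t^h$ to $R(t)$. Its matrix, written with coprime
polynomial entries, is invertible for all $s\in\C^*$.
\end{proof}

\begin{proposition}\label{prop:group}
If (\ref{eq:unif}) holds, then $F$ is equivalent to a polynomial of
type I, III or IV.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma:fold} we may assume that $R_1,\dots,R_{n-1}$ are
not folded. They are then injective on $\C/\Lambda_i$, so $G$ is not
elliptic.

If $\Lambda=0$, we may assume that $x_i=u_i$ for $i<n$. Then
$x_n=R_n(-x_1-\dots-x_{n-1})$. This is of type III, since $F$ is not
multiaffine.

Otherwise we may assume that $x_i=\exp(\gamma_iu_i)$ for $i<n$, with
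rational ratios $\gamma_i/\gamma_j$. After inverting some $x_i$ we
have $\gamma_i=\gamma/b_i$, where the positive integers $b_i$ have
greatest common divisor $1$. The functions
$s=\prod_{i<n}x_i^{b_i}=\exp(-\gamma u_n)$ and $z=R_n(u_n)$ satisfy
an irreducible equation $\Phi(z,s)=0$. As in Proposition
\ref{prop:families}, $\Phi$ remains irreducible as a polynomial in
the $x_i$, so it equals $F$ up to a constant. Since $n-1\ge2$, every
value $s\in\C^*$ is attained at a point with $x_i\in U_i$ for all
$i<n$. By $(*_n)$, Lemma \ref{lemma:toric} applies.
\end{proof}

\subsection{Reduction of the number of variables}

\begin{lemma}\label{lemma:merge}
Suppose that some two distinct indices are equivalent. Then, up to
equivalence, there are $i\ne j$ such that
$$
F=\hat F(x_ix_j,y)\qquad\text{or}\qquad F=\hat F(x_i+x_j,y).
$$
Here $\hat F(s,y)$ is irreducible, weakly discriminantly separable
and not multiaffine. The special values of $s$ lie in $\{0,\infty\}$
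in the first case and in $\{\infty\}$ in the second.
\end{lemma}

\begin{proof}
Let $K$ be a class with at least two elements. Its complement is
nonempty by Lemma \ref{lemma:equiv}. Apply Lemma \ref{lemma:move}
successively to all pairs $i,j\in K$. For such a pair $R$ and
$\tilde R$ have degree one, so we may write $x_j=\varphi_y(x_i)$. The
zeros of the fields $\xi_k$, $k\notin K$, and their images do not
depend on $y$.

Suppose that for some pair there are two distinct points among these
zeros. Choose coordinates in which $\varphi_y(0)=\infty$ and
$\varphi_y(\infty)=0$. Then $x_ix_j=c(y)$ on an open subset of $X$.

Otherwise, for each pair there is a single such zero $a_{ij}$, with
image $a_{ji}$. We may assume that all these points are finite. Then
\begin{equation}\label{eq:parab}
\frac1{x_j-a_{ji}}=\frac{\lambda_{ij}(y)}{x_i-a_{ij}}+c_{ij}(y),
\qquad
-\frac{F_i}{F_j}=\lambda_{ij}\,\frac{(x_j-a_{ji})^2}{(x_i-a_{ij})^2}.
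\end{equation}
By (\ref{eq:affine}), $\lambda_{ij}$ does not depend on $x_k$ for
$k\notin K$. So it is a function of the $x_l$,
$l\in K\setminus\{i,j\}$. We claim that it is constant.

Take such an $l$. The variables of $K$ are independent on $X$, and
$\lambda_{jl}$, $\lambda_{li}$ do not involve $x_l$. The identity
$(F_i/F_j)(F_j/F_l)(F_l/F_i)=1$ shows that, as a function of $x_l$,
the coefficient $\lambda_{ij}$ is proportional to
$(x_l-a_{li})^2/(x_l-a_{lj})^2$. So its degree in $x_l$ is $0$ or
$2$. On the other hand, fix all variables except $x_i,x_j,x_l$
generically, and put $t_i=1/(x_i-a_{ij})$, $t_j=1/(x_j-a_{ji})$. By
Lemma \ref{lemma:equiv}, the first relation in (\ref{eq:parab})
implies a nontrivial equation
$$
\epsilon\, t_it_j+\alpha\, t_i+\beta\, t_j+\gamma=0
$$
with coefficients affine in $x_l$. Substitution of
$t_j=\lambda_{ij}t_i+c_{ij}$ gives $\epsilon=0$, $\beta\ne0$ and
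$\lambda_{ij}=-\alpha/\beta$. So the degree is at most one, and the
claim follows. In the coordinates $-\lambda_{ij}t_i$ and $t_j$, the
relation (\ref{eq:parab}) becomes $x_i+x_j=c(y)$.

Put $s=x_ix_j$ or $s=x_i+x_j$, according to the case. The functions
$s,y$ are functionally dependent on $X$, so they satisfy an
irreducible polynomial equation $\hat F(s,y)=0$. An irreducible
polynomial in $(s,y)$ remains irreducible after either substitution,
except for $s$ itself in the case of a product. Indeed, the
substitution is a change of variables, once $x_j$ is inverted in
that case. Hence $F=\hat F(s,y)$ up to a constant. With
$d=\deg_s\hat F=d_i=d_j$ we have
$$
\D_{x_i}F=x_j^{d(d-1)}\D_s\hat F\qquad\text{or}\qquad
\D_{x_i}F=\D_s\hat F,
$$
so $\D_s\hat F$ separates the variables. For $k\ne i,j$ the
discriminant $\D_{x_k}F$ is obtained from $\D_{x_k}\hat F$ by the
substitution. By the same remark on irreducibility, each irreducible
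factor of $\D_{x_k}\hat F$ is of the form $x_l-a$, or is $s$ in the
case of a product.
\end{proof}

\begin{theorem}\label{th:class}
An irreducible polynomial which depends on $n\ge3$ variables is
weakly discriminantly separable if and only if it is multiaffine or
equivalent to a polynomial of one of the types I--IV.
\end{theorem}

\begin{proof}
Sufficiency is Proposition \ref{prop:families}. For necessity, let
$F$ be weakly discriminantly separable and not multiaffine. We use
induction on $n$. If $n=3$, or if no two distinct indices are
equivalent, we apply Theorem \ref{th:add} and Proposition
\ref{prop:group}.

Otherwise we apply Lemma \ref{lemma:merge} and the induction
hypothesis. Up to equivalence, $F$ is obtained from a
non-multiaffine polynomial of type I--IV by one substitution for one
of its variables $x$. This is either $x=M(x'x'')$, where the special
values of $x$ lie in $\{M(0),M(\infty)\}$, or $x=M(x'+x'')$, where
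they lie in $\{M(\infty)\}$. In particular, $x$ has at most two
special values. If they are $0$ and $\infty$, the substitution is
$x=x'x''$ up to equivalence. We check that the result is again on
the list.

\smallskip
{\it Type I.} The special values are $\infty$ and the zeros of $J$.
So $g_2=g_3=0$. Then $W=p_2(x_2x_3,x_3x_1,x_1x_2)$, and inverting
the variables turns it into $p_2(x_1,x_2,x_3)$, which is of type II.

\smallskip
{\it Type II.} By (\ref{eq:DII}) the special values are $0,\infty$.
The substitution enlarges a block.

\smallskip
{\it Type III.} We use (\ref{eq:DIII}). If the block of $x$ contains
another variable, the special values are $0,\infty$, and the block
is enlarged. If $P_0=x$, the special values are the critical values
of $R$. There are at least two, hence exactly two, and we move them
to $0,\infty$. By the Riemann--Hurwitz formula $R$ is then a power
of a fractional-linear function, and $P_0$ is enlarged. If $x=P_l$
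with $l\ge1$ and $r\ge2$, then $\infty$ is special. So the
substitution is equivalent to $x=x'x''+c$ or $x=x'+x''$, and $c$ is
absorbed into $R$. If $x=P_1$ and $r=1$, then $M$ is absorbed into
$R$. In all cases the result is of type III.

\smallskip
{\it Type IV, with $x$ one of the variables of $s$.} If another
variable has degree at least two, the special values of $x$ are
$0,\infty$. This follows from (\ref{eq:DIV}) and, for $m\ge2$, from
the multiple roots of $\phi_0,\phi_e$. The result is then of type
IV. If all other variables have degree one, then $m=e=1$. The
equation is equivalent to $P_0=x^b$, which is of type III and has
been treated.

\smallskip
{\it Type IV, with $x=z$.} If all $b_i=1$ and one of $m,e$ equals
$1$, the equation is $z=R(s)$ or $s=M(z)^m$. Both are of type III.
We exclude these cases.

By (\ref{eq:par}) and (\ref{eq:DIV}), the special values of $z$
include the critical values of $R$. They also include $R(0)$ and
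$R(\infty)$ if some $b_i>1$. So there are at least two special
values, hence exactly two, and we move them to $0,\infty$. Then
$R(t)=M_0(t)^e$ with a fractional-linear $M_0$.

Suppose that $M_0$ preserves the set $\{0,\infty\}$. Then the
polynomial is a binomial, and so is $F$. An irreducible binomial is
equivalent to $z^m-s^h$ with $\gcd(h,m)=1$, which is of type IV.

Suppose that $M_0$ does not preserve this set. Then all $b_i=1$, so
$m,e\ge2$. Let $\zeta^m=\eta^e=1$ with $\zeta,\eta\ne1$. The
equation
$$
M_0(\zeta t)=\eta M_0(t)
$$
has a solution in $\PP$. It has none in $\C^*$, where
$R(\zeta t)\ne R(t)$. So $M_0$ sends one of the points $0,\infty$
into $\{0,\infty\}$. After inversions and rescalings of the
variables we may assume that $M_0(t)=t+1$. The equation now has the
solution $t=(\eta-1)/(\zeta-\eta)\in\C^*$ unless $\zeta=\eta$. Since
$\zeta$ and $\eta$ were arbitrary, $m=e=2$. Thus $s=t^2$ and
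$z=(t+1)^2$, that is, $p_2(s,z,1)=0$. This is of type II and has
been treated.
\end{proof}

The discriminant of a factor divides the discriminant of a product.
Hence Theorem \ref{th:class} also applies to every irreducible
factor, in at least three variables, of a reducible weakly
discriminantly separable polynomial with nonzero discriminants.

\section{Rigidity of the Kowalevski equation and two-valued groups}\label{sec:rigid}

\subsection{Uniqueness of the pencil equation}

We now require the factors $f_j$ to be the same in all the
discriminants, as they are for the Kowalevski equation. This gives
the converse of Theorem 1 of \cite{Drag}.

\begin{theorem}\label{th:rigid}
An irreducible polynomial $F$ which depends on $n\ge3$ variables is
discriminantly separable if and only if one of the following holds:
\begin{itemize}
\item[(a)] $F$ is multiaffine;
\item[(b)] after a permutation of the variables, $F=0$ is the
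equation
$$
x_n=R(c_1x_1+\dots+c_{n-1}x_{n-1})
$$
with a rational function $R$ and nonzero constants $c_i$;
\item[(c)] $n=3$ and $F$ is equivalent to a pencil equation $W$.
\end{itemize}
In particular, if $d_i\ge2$ for all $i$, then $n=3$,
$d_1=d_2=d_3=2$, and (c) holds.
\end{theorem}

\begin{proof}
In the cases (a)--(c) we have
$\D_{x_i}F=\epsilon_i\prod_{j\ne i}f_j(x_j)$ with nonzero constants
$\epsilon_i$. In (b) this follows from (\ref{eq:DIII}), with $f_j=1$
for $j<n$. In (c) it follows from the covariance of the forms
$\Delta_i$. The constants can be absorbed into the $f_j$, because
the system $\prod_{j\ne i}\lambda_j=\epsilon_i$ is solvable.

Conversely, let $F$ be discriminantly separable and not multiaffine.
The order of $\Delta_i$ along $x_j=a$ is independent of $i\ne j$ for
every finite $a$. Therefore the normal form given by Theorem
\ref{th:class} has the property
\begin{itemize}
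\item[$(**)$] for each $j$ there is at most one $a\in\PP$ such that
the order of $\Delta_i$ along $x_j=a$ depends on $i\ne j$.
\end{itemize}
If such a point exists, it is the point at infinity of the original
coordinate. Type I is the case (c). We examine the other types.

\smallskip
{\it Type II.} Suppose that a block contains two variables $x,x'$.
By (\ref{eq:DII}), the discriminant in $x'$ has orders $2,2$ along
$x=0,\infty$. The discriminant in a variable of another block has
orders $1,3$. This contradicts $(**)$. So the polynomial is
$p_2(x_1,x_2,x_3)$, which is equivalent to $W$ with $g_2=g_3=0$.

\smallskip
{\it Type III.} The discriminants in the variables of $P_0$ equal
$1$. Suppose that a block contains two variables $x,x'$. By
(\ref{eq:DIII}), some discriminant vanishes along both $x=0$ and
$x=\infty$. Since $P_0$ contains a variable other than $x$, this
contradicts $(**)$. So the equation is $x_n=R(x_1+\dots+x_{n-1})$.
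For distinct $i,j<n$ the form $\Delta_i$ vanishes along $x_j=\infty$
and $\Delta_n$ does not. Hence the original coordinates are affine
functions of the $x_j$, $j<n$, and we get (b).

\smallskip
{\it Type IV.} The form $\phi_0\phi_e\D_s\Phi$ vanishes at $R(0)$,
at $R(\infty)$ and at the critical values of $R$. So it has at least
two distinct zeros. If $b_i\ne b_j$, then by (\ref{eq:DIV}) the
orders of $\Delta_i$ and $\Delta_j$ differ at each of them. Hence
the $b_i$ are all equal, and so they equal $1$. For $m=1$ we are in
type III. Let $m\ge2$.

Along $x_1=0$ the form $\Delta_2$ has order $e(e-1)$, and $\Delta_n$
has order $\kappa\equiv2\mu-h\pmod m$. The lowest and the highest
exponents of $s$ in $(Az+B)^m$ are divisible by $m$. Those in
$s^h(Cz+D)^m$ are congruent to $h$. So the extreme terms of the
difference do not cancel, and each of $\mu$ and $\mu+e$ is congruent
to $0$ or $h$. Modulo $m$ there are four possibilities:
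$$
\begin{array}{c|cccc}
(\mu,e)&(0,0)&(0,h)&(h,0)&(h,-h)\\ \hline
e(e-1)-\kappa&h&h^2&-h&h^2
\end{array}
$$
Since $\gcd(h,m)=1$, the two orders are different. Inverting
$x_1,\dots,x_{n-1}$ preserves the form (\ref{eq:Phi}), so the orders
differ along $x_1=\infty$ as well. This contradicts $(**)$.
\end{proof}

The case (c) splits according to whether $J$ has simple zeros, a
double zero or a triple zero. These are the three irreducible cases
(A), (B), (D) of \cite{DK}, where the degree and the number of
variables were prescribed.

\subsection{Associativity and the Poncelet porism}

An irreducible polynomial $F(x,y,z)$ of degree $m$ in $z$ defines an
$m$-valued multiplication on $\PP$. The product $x*y$ is the
multiset of the roots $z$, whenever $F(x,y,\cdot)\not\equiv0$. As in
the theory of Buchstaber and Novikov (see \cite{Buc}), a point
$\varepsilon\in\PP$ is a {\it unit} if
$$
\varepsilon*x=x*\varepsilon=[x,\dots,x].
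$$
We need this only for generic $x$. We assume neither associativity
nor any symmetry of $F$.

\begin{theorem}\label{th:group}
Let $F(x,y,z)$ be irreducible and weakly discriminantly separable,
of degree $m\ge2$ in $z$. Suppose that its multiplication has a
unit. Then $m=2$, and one fractional-linear transformation, applied
to all three variables, brings $F=0$ to the form $W=0$. In the new
coordinate
$$
\wp(u)*\wp(v)=[\wp(u+v),\wp(u-v)],
$$
so the multiplication is commutative and associative.
\end{theorem}

\begin{proof}
By Theorem \ref{th:add}, a dense part of $X$ is parametrized by
$$
x=R_1(u),\qquad y=R_2(v),\qquad z=R_3(-u-v).
$$
The function $R_1$ takes the value $\varepsilon$ on $G$. Otherwise
$G$ is $\C$ or $\C^*$, and $\varepsilon$ is the limit of $R_1$ at a
boundary point of $G$. In this limit $R_3(-u-v)$ tends to a value
$z_0$ independent of $v$. Then $z_0\in\varepsilon*y$ for generic
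$y$, which is impossible. The same applies to $R_2$.

After shifts we have $R_1(0)=R_2(0)=\varepsilon$. The unit condition
gives $R_1(u)=R_2(u)=R_3(-u)$. Denote this function by $R$. If it
were not folded, $z$ would be determined by $x$ and $y$, contrary to
$m\ge2$. So Lemma \ref{lemma:fold} applies. It shows that $R$ has
degree two modulo its periods, and that
$$
R(c_1-u)=R(c_2-u)=R(c_1+c_2-u)=R(u).
$$
Comparing the first and the third expressions, we see that $c_2$ is
a period. By the second, $R$ is even. Hence $R=M\circ\wp$, and
(\ref{eq:add}) gives the assertion. Both products of the three
elements $\wp(u),\wp(v),\wp(w)$ consist of the four values
$\wp(u\pm v\pm w)$.
\end{proof}

In the degenerate cases associativity is understood as an identity
of rational maps. When $J$ has simple zeros, we obtain the
two-valued coset group of the elliptic curve $t^2=J(s)$. By Theorems
5 and 7 of \cite{Drag}, its operation underlies the Kowalevski change
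of variables, and its associativity is equivalent to the Great
Poncelet Theorem for a triangle.

\medskip

{\bf Conclusion} {\it Among irreducible polynomials which are
nonlinear in each of three or more variables, discriminant
separability characterizes the pencil equation, up to
fractional-linear transformations.}

\begin{thebibliography}{99}

\bibitem{Buc} V. M. Buchstaber, {\it $n$-valued groups: theory and
applications}, Moscow Math. J. {\bf 6} (2006), 57--84.

\bibitem{BGR} V. Buchstaber, I. Gaiur, V. Rubtsov, {\it Algebraic
2-valued group structures on $\mathbb P^1$, Kontsevich-type
polynomials, and multiplication formulas, I}, arXiv:2412.07330.

\bibitem{BK} V. Buchstaber, M. Kornev, {\it Algebraic $n$-valued
monoids on $\mathbb CP^1$, discriminants and projective duality},
arXiv:2510.14010.

\bibitem{Drag} V. Dragovi\'c, {\it Geometrization and generalization
of the Kowalevski top}, Comm. Math. Phys. {\bf 298} (2010), 37--64;
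arXiv:0912.3027.

\bibitem{DK} V. Dragovi\'c, K. Kuki\'c, {\it Discriminantly separable
polynomials and quad-equations}, J. Geom. Mech. {\bf 6} (2014),
319--333; arXiv:1303.6534.

\bibitem{DR} V. Dragovi\'c, M. Radnovi\'c, {\it Caustics of Poncelet
polygons and classical extremal polynomials}, arXiv:1812.02907.

\bibitem{Kor} M. Kornev, {\it $n$-valued analogue of Abel's theorem},
arXiv:2610.14044.

\bibitem{Kow} S. Kowalevski, {\it Sur le probl\`eme de la rotation
d'un corps solide autour d'un point fixe}, Acta Math. {\bf 12}
(1889), 177--232.

\bibitem{Mak} M. Makhul, {\it A geometric criterion for degeneracy in
the Elekes--Szab\'o theorem}, arXiv:2607.03366.

\end{thebibliography}

\end{document}
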